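\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}

\title{Slices of maximal star dimension through Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a Bedford--McMullen carpet with multiplicatively independent exponents and $\dim^*F>1$. By a theorem of Algom, its non-principal slices have star dimension at most $\dim^*F-1$. We prove that a positive measure set of lines attains this bound if and only if $\dim_HF\geq1$. When $\dim_HF>1$ the bound is attained at every slope outside a set of Hausdorff dimension zero. When $F$ has no empty rows it is attained at every slope, whatever the exponents. Examples show that the exceptional slopes can be residual, and that they can have full measure when $\dim_HF$ is just below $1$. This answers two questions of Algom and Wu.
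\end{abstract}

\section{Introduction}

How large can the intersection of a planar set $F$ with a line be? Write $\ell_{u,t}$ for the line $y=ux+t$ and put $\pi_u(x,y)=y-ux$, so that $\ell_{u,t}$ meets $F$ exactly when $t\in\pi_u(F)$. Marstrand's slicing theorem bounds $\dim_H(\ell_{u,t}\cap F)$ by $\max\{\dim_HF-1,0\}$ for each $u$ and almost every $t$. For some sets of arithmetic origin, bounds of this form hold for all lines that are \emph{non-principal}, that is, parallel to neither axis. This paper is about when such a bound is attained.

Given integers $m>n\geq2$ and a non-empty set $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, the Bedford--McMullen carpet with exponents $m,n$ and digit set $D$ is
\[
F=\Big\{\sum_{i\geq1}\big(x_im^{-i},\,y_in^{-i}\big):\ (x_i,y_i)\in D\Big\}.
\]
We call the exponents \emph{independent} if $\log m/\log n\notin\mathbb Q$. Slices will be measured by Furstenberg's star dimension $\dim^*$ \cite{Fu}, the supremum of the Hausdorff dimensions of microsets. For compact sets it equals the Assouad dimension \cite{Fr}.

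\begin{known}[Algom \cite{Al}]\label{A}
If $F$ is a Bedford--McMullen carpet with independent exponents, then $\dim^*(\ell_{u,t}\cap F)\leq\max\{\dim^*F-1,0\}$ for all $u\neq0$ and $t\in\R$.
\end{known}

The case of product sets is due to Shmerkin \cite{Sh19} and Wu \cite{Wu}, in their solutions of Furstenberg's slicing conjecture. Algom and Wu showed that the bound is attained when $D$ has a full column.

\begin{known}[Algom--Wu \cite{AW}]\label{B}
If $\{i_0\}\times\{0,\dots,n-1\}\subseteq D$ for some $i_0$, then for every $u$ sufficiently close to $0$ there is a $t$ with $\dim^*(\ell_{u,t}\cap F)=\dim^*F-1$.
\end{known}

Let $P_1,P_2$ be the coordinate projections. Algom and Wu asked whether the full column can be replaced by the assumption $P_2(F)=[0,1]$, or even by $\dim^*F\geq1$. We show that the first answer is yes and the second is no, and that the relevant threshold is given by the \emph{Hausdorff} dimension of $F$. Denote Lebesgue measure by $|\cdot|$, and put
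\[
\cT_u=\{t\in\pi_u(F):\ \dim^*(\ell_{u,t}\cap F)=\dim^*F-1\}.
\]

\begin{theorem}\label{main}
Let $F$ be a Bedford--McMullen carpet with exponents $m>n$.
\begin{enumerate}
\item[(1)] If $P_2(F)=[0,1]$, then $|\cT_u|=|\pi_u(F)|>0$ for every $u\in\R$.
\item[(2)] If the exponents are independent and $\dim_HF>1$, then $|\cT_u|>0$ for every $u\notin E$. Here $E\subset\R$ has Hausdorff dimension $0$ and depends only on $m$ and $n$.
\item[(3)] If the exponents are independent and $\dim_HF=1<\dim^*F$, then $|\cT_u|>0$ for almost every $u$.
\end{enumerate}
\end{theorem}

Part (1) contains Theorem \ref{B}. In parts (2) and (3) nothing is assumed about the position of the digits. The critical case (3) does occur, for instance when $m=9$, $n=4$ and the non-empty rows have $3$, $1$ and $1$ digits. Since a set of Hausdorff dimension less than $1$ has only null projections, we obtain a characterization.

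\begin{Corollary}\label{cor}
Let $F$ have independent exponents and $\dim^*F>1$. Then the following are equivalent: {\rm(a)} $\dim_HF\geq1$; {\rm(b)} $|\cT_u|>0$ for almost every $u$; {\rm(c)} $|\cT_u|>0$ for some $u$.
\end{Corollary}

One might hope for more if, as in Theorem \ref{B}, only one line of each slope is required. Our second result shows that even then the exceptional set cannot be removed, and the threshold $\dim_HF\geq1$ cannot be lowered.

\begin{theorem}\label{examples}
For every $\varepsilon>0$ there are Bedford--McMullen carpets with independent exponents of each of the following two kinds.
\begin{enumerate}
\item[(1)] $\dim_HF>2-\varepsilon$, and for a residual set of $u$ every line of slope $u$ meets $F$ in at most one point.
\item[(2)] $1-\varepsilon<\dim_HF<1<\dim^*F$, and for almost every $u$,
\[
\dim^*(\ell_{u,t}\cap F)\leq\varepsilon\,(\dim^*F-1)\qquad\text{for all }t\in\R.
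\]
\end{enumerate}
\end{theorem}

In particular, the exceptional slopes in Theorem \ref{main}(2) can have packing dimension $1$. For dependent exponents Theorem \ref{A} is not available, but we still obtain the lower bound $\dim^*F-1$ at almost every slope if $\dim_HF\geq1$ (Proposition \ref{ae}). We do not decide whether every carpet with $\dim_HF<1<\dim^*F$ has at least one non-principal slice of star dimension $\dim^*F-1$.

For self-similar sets and their products, Jin and Sahlsten \cite{JS} recently found slices of the expected Hausdorff dimension in all non-principal directions, under a Diophantine condition that excludes products of two homogeneous systems. The slices of Theorem \ref{main} are of a different nature: unless all non-empty rows have equal size, their star dimension exceeds Marstrand's value $\dim_HF-1$.

Let us outline the proofs and the origin of the ideas. The proof of Theorem \ref{B} uses that certain projections of $F$ are intervals. We work with their measure instead, and part (1) of Theorem \ref{main} then follows from the density theorem. For parts (2) and (3) we put a measure on $F$ that looks $\dim^*F$-dimensional on a sparse sequence of short ranges of scales. If the small squares at the end of such a range have projections that are not too concentrated, then a typical line meets $F$ inside many of them (Claim \ref{key}). In part (3) we check this condition by an energy estimate, using slowly varying weights as in Peres \cite{Pe}. In part (2) we follow Shmerkin \cite{Sh14} and Shmerkin--Solomyak \cite{SS} and split the measure as a convolution. One factor has power Fourier decay by the Erd\H os--Kahane argument. The other has projections of full dimension by the method of \cite{PS,HS}, which was applied to carpets in \cite{FJS,FFS}. We need both facts uniformly inside small squares, so we prove them in that form.

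Theorem \ref{examples}(1) comes from a near resonance between the two bases, as in Nazarov--Peres--Shmerkin \cite{NPS}. Its short proof is a version for difference sets of the modular obstruction of Miwa \cite{Mi}. For Theorem \ref{examples}(2) we construct an L-shaped digit set, and show that almost no direction contains a line through a large fixed number of well spaced points of the carpet.

\section{On the proof of Theorem \ref{main}}

\subsection{Carpets and star dimension}

For $(i,j)\in D$ let $\phi_{(i,j)}(x,y)=(\frac{x+i}m,\frac{y+j}n)$, and for $I=(d_1,\dots,d_k)\in D^k$ let $\phi_I=\phi_{d_1}\circ\dots\circ\phi_{d_k}$. Let $N_j$ be the number of digits in row $j$, let $J=\{j:N_j>0\}$, and put
\[
M=\#J,\qquad N=\max_jN_j,\qquad\theta=\frac{\log n}{\log m}\in(0,1).
\]
Fix a row $D_*\subseteq D$ with $N$ digits. The formulas of Mackay \cite{Mac} and of Bedford and McMullen \cite{Be,Mc} read
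\begin{equation}\label{dims}
s:=\dim^*F=\log_nM+\log_mN,\qquad\dim_HF=\log_n\sum_{j\in J}N_j^\theta.
\end{equation}

Let $\cN_r(X)$ be the least number of balls of radius $r$ that cover $X$. For compact $X$, $\dim^*X$ is the infimum of those $\sigma\geq0$ for which $\cN_{r'}(X\cap U)=O((r/r')^\sigma)$, uniformly over $0<r'\leq r$ and balls $U$ of radius $r$ \cite{Fr}.

We shall use McDiarmid's inequality \cite{McD}: if $Y$ is a function of $h$ independent random variables, and changing any one of them changes $Y$ by at most $C$, then
\begin{equation}\label{conc}
\mathbb P(|Y-\mathbb EY|\geq x)\leq2\exp\big(-2x^2/(C^2h)\big).
\end{equation}

\subsection{Carpets without empty rows}\label{full}

Here we prove Theorem \ref{main}(1). Assume $P_2(F)=[0,1]$, so that $M=n$ and $s-1=\log_mN$. Fix $u\in\R$. For $I\in D^k$ let $V_I=\pi_u\phi_I(\{0\}\times[0,1])$, an interval of length $n^{-k}$.

\begin{Lemma}\label{loss}
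For $I\in D^k$ we have $|V_I\setminus\pi_u\phi_I(F)|\leq C_0|u|m^{-k}$, where $C_0=n/(1-n/m)$.
\end{Lemma}

\begin{proof}
Let $D'\subseteq D$ consist of one digit from each row, and let $U_p=\bigcup_{W\in(D')^p}V_{IW}$. Each such $V_{IW}$ is covered by the $n$ intervals $V_{IWd}$, $d\in D'$, after each of them is translated by at most $|u|m^{-k-p}$. Hence $|U_p\setminus U_{p+1}|\leq n^{p+1}|u|m^{-k-p}$. Now $U_0=V_I$, and $\bigcap_pU_p\subseteq\pi_u\phi_I(F)$ by compactness. Sum over $p\geq0$.
\end{proof}

Fix $p\in\N$, and for $I\in D^k$ put $G_I=\bigcap_{W\in D_*^p}\pi_u\phi_{IW}(F)$. The $N^p\leq m^p$ intervals $V_{IW}$, $W\in D_*^p$, differ by translations of size at most $|u|m^{-k}$. By Lemma \ref{loss}, for large $k$,
\[
|G_I|\geq n^{-k-p}-(1+C_0)|u|m^{-k}\geq\tfrac12n^{-k-p}.
\]
In particular $|\pi_u(F)|>0$. The set $\pi_u\phi_I(F)$ contains $G_I$ and has diameter at most $(1+|u|)n^{-k}$. So the union of the $G_I$ over all finite words $I$ has positive upper density at every point of $\pi_u(F)$. By Lebesgue's density theorem it contains almost every point of $\pi_u(F)$.

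If $t\in G_I$, then $P_1(\ell_{u,t}\cap F)$ meets $N^p$ different closed $m$-adic intervals of length $m^{-k-p}$ inside one interval of length $m^{-k}$. As $p$ is arbitrary, $\dim^*(\ell_{u,t}\cap F)\geq\log_mN$ for almost every $t\in\pi_u(F)$.

The opposite inequality holds for every $t$ \cite[Proposition 2.4]{AW}. Indeed, given $p$, for large $k$ the part of $\ell_{u,t}$ over an interval of length $m^{-k}$ has height less than $n^{-k-p}$. For points of $F$ on it there are $O(1)$ choices of the digits $x_1,\dots,x_k,y_1,\dots,y_{k+p}$, hence $O(N^p)$ choices of $x_1,\dots,x_{k+p}$. Iterating gives $\dim^*(\ell_{u,t}\cap F)\leq\log_mN+O(1/p)$. \qed

\subsection{From projections of small squares to large slices}

For the rest of Section 2 assume $s>1$. Let $\Omega=D^\N$. We write $z(\omega)\in F$ for the point with digits $\omega=((x_i,y_i))_{i\geq1}$, and abbreviate $\pi_u\circ z$ to $\pi_u$. Put $l(k)=\lfloor k/\theta\rfloor$, so that $m^{-k}\leq n^{-l(k)}<nm^{-k}$. The \emph{square} $Q_k(\omega)$ is the set of sequences that share $x_1,\dots,x_k$ and $y_1,\dots,y_{l(k)}$ with $\omega$. These sets form a partition $\cQ_k$ of $\Omega$. Different $Q\in\cQ_k$ are mapped by $z$ into different closed cells of the $m^{-k}\times n^{-l(k)}$ grid, and we write $z_Q$ for the lower left corner of the cell. For a measure $\mu$ on $\Omega$, let $\mu^Q$ be the image of $\mu(\,\cdot\mid Q)$ under $\omega\mapsto m^k(z(\omega)-z_Q)$. Squares of measure zero are ignored throughout.

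Let $\cK=\{2^{2^j}:j\geq j_1\}$ with $j_1$ large. The integers in the intervals
\begin{equation}\label{reserved}
\big(k-\sqrt k,\ k\big]\qquad\text{and}\qquad\big(l(k-\sqrt k),\ l(k)\big],\qquad k\in\cK,
\end{equation}
are called \emph{reserved} positions. These intervals are pairwise disjoint. Uniformly in $k\in\cK$ and $h\geq1$,
\begin{equation}\label{sparse}
(k,k+h]\cup(l(k),l(k+h)]\ \text{ contains }O(\sqrt h)\text{ reserved positions}.
\end{equation}
Indeed, it contains none unless $k=O(h)$, and $[1,x]$ contains $O(\sqrt x)$ reserved positions.

A product probability measure $\mu=\prod_i\mu_i$ on $\Omega$ is \emph{admissible} if $\mu_i$ is uniform on $D_*$ for $i$ in the intervals of the first kind in \eqref{reserved}, and $\mu_i(x,y)=1/(MN_y)$ for $i$ in those of the second kind. For such $\mu$, $k\in\cK$ and $p=\sqrt k$, almost surely
\begin{equation}\label{branch}
\frac{\mu(Q_k(\omega))}{\mu(Q_{k-p}(\omega))}=N^{-p}M^{-(l(k)-l(k-p))}\leq Mm^{-sp}.
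\end{equation}

We measure the concentration of a probability measure $\lambda$ on $\R$ by $\Delta(\lambda,H)=\sup_A(\lambda(A)-H|A|)$, where $H>0$ and $A$ ranges over Borel sets. If $\lambda=f\,dx+\lambda'$, with $\lambda'$ a signed measure of total variation $\|\lambda'\|$, then $\lambda(A)\leq\|f\|_2|A|^{1/2}+\|\lambda'\|$. Therefore
\begin{equation}\label{defect}
\Delta(\lambda,H)\leq\|f\|_2^2/H+\|\lambda'\|.
\end{equation}
For $k\in\cK$ put $h_k=k^{1/4}$ and
\[
\Delta_k(u)=\sum_{Q\in\cQ_k}\mu(Q)\,\Delta\big(\pi_u\mu^Q,\,m^{2h_k}\big).
\]

\begin{Claim}\label{key}
If $\mu$ is admissible and $\liminf_{k\in\cK}\Delta_k(u)=0$, then $\dim^*(\ell_{u,t}\cap F)\geq s-1$ for a set of $t$ of positive Lebesgue measure.
\end{Claim}

\begin{proof}
For $k\in\cK$, $Q\in\cQ_k$ and Borel $A\subseteq\R$ we have
\begin{equation}\label{basic}
\mu(Q\cap\pi_u^{-1}A)\leq\mu(Q)\Big(m^{k+2h_k}|A\cap\pi_uQ|+\Delta\big(\pi_u\mu^Q,m^{2h_k}\big)\Big).
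\end{equation}
If $|A|=0$ this gives $\pi_u\mu(A)\leq\Delta_k(u)$ for all $k\in\cK$. So $\pi_u\mu$ is absolutely continuous.

Let $p=\sqrt k$ and $H_k=m^{(s-1)p-3h_k}$. For $R\in\cQ_{k-p}$ let $A_R$ be the set of $t$ that lie in $\pi_uQ$ for at most $H_k$ of the squares $Q\in\cQ_k$ contained in $R$. Then
\[
\sum_{Q\subseteq R}|A_R\cap\pi_uQ|\leq H_k|\pi_uR|\leq H_k(n+|u|)m^{p-k}.
\]
Combining this with \eqref{branch} and \eqref{basic}, and summing over $R$, we get
\[
\mu\{\omega:\ \pi_u\omega\in A_{Q_{k-p}(\omega)}\}\leq M(n+|u|)m^{-h_k}+\Delta_k(u).
\]
By Fatou's lemma, $\mu$-almost every $\omega$ avoids this event for infinitely many $k\in\cK$. For $t=\pi_u\omega$ and these $k$, the slice $\ell_{u,t}\cap F$ meets more than $H_k$ grid cells of size comparable to $m^{-k}$ within a ball of radius $O(m^{p-k})$. Since $h_k=o(p)$, it has star dimension at least $s-1$. This holds for $\pi_u\mu$-almost every $t$, hence on a set of positive Lebesgue measure.
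\end{proof}

\subsection{Slowly varying weights}

For $\beta\in\R$ define probability vectors on $J$ and on $D$ by $q^\beta(j)=N_j^\beta/\sum_{i\in J}N_i^\beta$ and $\mathsf p^\beta(x,y)=q^\beta(y)/N_y$. Put
\[
H(\beta)=-\sum_jq^\beta(j)\log_mq^\beta(j),\qquad\chi(\beta)=\sum_jq^\beta(j)\log_mN_j,\qquad d(\beta)=\frac{H(\beta)}\theta+\chi(\beta).
\]
By Jensen's inequality and \eqref{dims}, the smooth function $d$ attains its maximum at $\theta$, and $d(\theta)=\dim_HF$. The next Proposition needs no assumption on the exponents.

\begin{Proposition}\label{ae}
If $\dim_HF\geq1$ and $s>1$, then for almost every $u$ we have $\dim^*(\ell_{u,t}\cap F)\geq s-1$ for a set of $t$ of positive measure.
\end{Proposition}

\begin{proof}
Let $\beta(x)=\theta+\kappa/\log(x+1)$, with $\kappa>0$ small. We claim that for some $c>0$ and all large $x$,
\begin{equation}\label{drift}
g(x):=\frac{H(\beta(x/\theta))}\theta+\chi(\beta(x))=d(\beta(x/\theta))+\chi(\beta(x))-\chi(\beta(x/\theta))\geq1+\frac c{\log^2x}.
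\end{equation}
This is clear if $\dim_HF>1$. If $\dim_HF=1<s$, then by \eqref{dims} the $N_j$, $j\in J$, are not all equal. Thus $\chi'(\theta)>0$, because it is a positive multiple of the variance of $\log N_j$ under $q^\theta$. Moreover
\[
\beta(x)-\beta(x/\theta)\sim\frac{\kappa\log(1/\theta)}{\log^2x},\qquad d(\beta(x/\theta))\geq1-O\Big(\frac{\kappa^2}{\log^2x}\Big),
\]
and \eqref{drift} follows for small $\kappa$.

Let $\mu$ be the admissible measure with $\mu_i=\mathsf p^{\beta(i)}$ at unreserved positions, and let $q_i$ be the law of $y_i$. Then
\begin{equation}\label{info}
Y_{k,h}:=-\log_m\frac{\mu(Q_{k+h}(\omega))}{\mu(Q_k(\omega))}=\sum_{k<i\leq k+h}\log_mN_{y_i}-\sum_{l(k)<i\leq l(k+h)}\log_mq_i(y_i).
\end{equation}
The functions $H\circ\beta$ and $\chi\circ\beta$ have bounded variation on $[1,\infty)$. So by \eqref{sparse} and \eqref{drift}, for large $k\in\cK$ and all $h\geq h_k$,
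\[
\mathbb EY_{k,h}=\int_k^{k+h}g(x)\,dx+O(\sqrt h)\geq h+2h^{2/3}.
\]
Let $G_k$ be the event that $Y_{k,h}\geq h+h^{2/3}$ for all $h\geq h_k$. The terms in \eqref{info} are uniformly bounded, so \eqref{conc} gives $1-\mu(G_k)\leq\sum_{h\geq h_k}2\exp(-c'h^{1/3})\to0$.

For $Q\in\cQ_k$ let $\lambda^Q$ be the part of $\mu^Q$ that comes from $Q\cap G_k$. For $h\geq h_k$ it gives mass $O(m^{-h-h^{2/3}})$ to every ball of radius $m^{-h}$. Hence its energy satisfies
\[
I_1(\lambda^Q)=\iint|z-z'|^{-1}\,d\lambda^Q(z)\,d\lambda^Q(z')=O(m^{h_k}).
\]
By the $L^2$ form of Marstrand's projection theorem \cite[Theorem 9.7]{Mat}, $\pi_u\lambda^Q$ has a density for almost every $u$, and $\int_{-T}^T\|\pi_u\lambda^Q\|_2^2\,du=O_T(I_1(\lambda^Q))$. Now \eqref{defect} gives
\[
\int_{-T}^T\Delta_k(u)\,du\leq O_T(m^{-h_k})+2T(1-\mu(G_k))\longrightarrow0.
\]
By Fatou's lemma, Claim \ref{key} applies to almost every $u$.
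\end{proof}

\subsection{Splitting the measure as a convolution}\label{split}

Assume now that $\theta\notin\mathbb Q$ and $\dim_HF>1$. Fix an integer $L\geq3$ with $(1-2/L)\dim_HF>1$. Since $s>1$ we have $M,N\geq2$, so there are $d_0,d_1,d_2\in D$ with
\[
d_1-d_0=(a,0),\qquad d_2-d_0=(a',b),\qquad a,b\neq0.
\]
Call an unreserved position $i$ \emph{special} if $i\equiv0$ or $1\pmod L$. Let $\mu$ be the admissible measure for which $\mu_i$ is uniform on $\{d_0,d_1\}$ at special $i\equiv0$, uniform on $\{d_0,d_2\}$ at special $i\equiv1$, and equal to $\mathsf p^\theta$ at the other unreserved positions.

Let $\nu$ be the image of $\mu$ under the map that replaces every special digit by $d_0$. This map sends each $Q\in\cQ_k$ into some $\bar Q\in\cQ_k$, and it sends $\mu(\,\cdot\mid Q)$ to $\nu(\,\cdot\mid\bar Q)$. The digits remain independent after conditioning on $Q$, so
\begin{equation}\label{conv}
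\mu^Q\ \text{ is a translate of }\ \nu^{\bar Q}*\lambda_k.
\end{equation}
Here $\lambda_k$ is the law of
\[
m^k\sum_{\substack{i>k\text{ special}\\i\equiv0}}\epsilon_i\,(am^{-i},0)+m^k\sum_{\substack{i>l(k)\text{ special}\\i\equiv1}}\epsilon_i\,(a'm^{-i},bn^{-i}),
\]
and the $\epsilon_i$ are independent and uniform on $\{0,1\}$. The next two Lemmas treat the two factors.

\begin{Lemma}\label{decay}
There is a set $E=E(m,n)$, containing $0$ and of Hausdorff dimension $0$, with the following property. For every $u\notin E$ there is $\sigma>0$ such that $|\widehat{\pi_u\lambda_k}(\xi)|\leq|\xi|^{-\sigma}$ for all large $k\in\cK$ and all $|\xi|\geq m^{h_k}$.
\end{Lemma}

\begin{proof}
Write $\|x\|=\dist(x,\Z)$. For an integer $q\geq2$ let $S_q(\zeta,w)=\sum_{0\leq j<w}\|q^j\zeta\|^2$. If $K_j$ is an integer nearest to $q^j\zeta$, then $|K_{j+1}-qK_j|\leq q$, and $K_{j+1}=qK_j$ when $\|q^j\zeta\|<1/(2q)$. If $S_q(\zeta,w)\leq\tau w$, the last condition fails for at most $4q^2\tau w$ indices $j<w$. Counting the sequences $(K_j)_{j<w}$, we see that $\{|\zeta|\leq T:S_q(\zeta,w)\leq\tau w\}$ is covered by $O(2^{\epsilon w})$ intervals of length $2^{1-w}$, where $\epsilon=\epsilon(\tau,q)\to0$ as $\tau\to0$.

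For $L,T,w\in\N$ let $E_{L,T}(\tau,w)$ be the set of $u\in[-T,T]$ that can be written as
\begin{equation}\label{ratio}
u=\frac{b\,m^{i_1}}{a\,n^{i_2}}\cdot\frac{\zeta_1}{\zeta_2}
\end{equation}
with integers $1\leq|a|,|b|\leq m$ and $0\leq i_1,i_2\leq w^5$, and with real numbers satisfying
\[
T^{-1}\leq|\zeta_1|,|\zeta_2|\leq T,\qquad S_{m^L}(\zeta_1,w)+S_{n^L}(\zeta_2,w)\leq\tau w.
\]
The first factor in \eqref{ratio} has modulus at most $T^3$. So $E_{L,T}(\tau,w)$ is covered by $O(w^{10}4^{\epsilon w})$ intervals of length $O(2^{-w})$, where again $\epsilon\to0$ as $\tau\to0$. It follows that
\[
E=\{0\}\cup\bigcup_{L,T}\ \bigcap_{\tau>0}\ \limsup_{w\to\infty}E_{L,T}(\tau,w)
\]
has Hausdorff dimension $0$.

Let $u\notin E$, let $m^h\leq|\xi|<m^{h+1}$ with $h\geq h_k$, and put $\zeta=m^k\xi$. Then
\[
|\widehat{\pi_u\lambda_k}(\xi)|=\prod_{i\equiv0}|\cos\pi(au\zeta m^{-i})|\ \prod_{i\equiv1}|\cos\pi(b\zeta n^{-i}-a'u\zeta m^{-i})|,
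\]
with $i$ ranging as in the definition of $\lambda_k$. Let $i_1\leq k+h$ and $i_2\leq l(k+h)$ be maximal with $i_1\equiv0$ and $i_2\equiv1\pmod L$. Put $\zeta_1=au\zeta m^{-i_1}$ and $\zeta_2=b\zeta n^{-i_2}$. Then \eqref{ratio} holds, and $|u|,|\zeta_1|,|\zeta_2|\in[T^{-1},T]$ for some $T$ independent of $k$ and $\xi$.

Put $w=\lfloor(1-\theta)h/(4L)\rfloor$. For large $k$ we have $i_1,i_2\leq w^5$, since $k\leq h^4$. For $0\leq j<w$ we also have
\[
i_1-jL>k,\qquad i_2-jL>\max\{l(k),\ k+h+(1-\theta)h/2\}.
\]
By \eqref{sparse}, all but $O(\sqrt h)$ of these positions occur in the product. The terms $|a'u\zeta m^{-i}|$ with $i=i_2-jL$ have bounded sum. As $|\cos\pi x|\leq e^{-\|x\|^2}$, we obtain
\[
|\widehat{\pi_u\lambda_k}(\xi)|\leq\exp\big(-S_{m^L}(\zeta_1,w)-S_{n^L}(\zeta_2,w)+O(\sqrt h)\big).
\]
Since $u\notin E$, there is $\tau>0$ with $u\notin E_{L,T}(\tau,w)$ for all large $w$. The right side is then at most $\exp(-\tau w+O(\sqrt h))$, which proves the Lemma.
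\end{proof}

\begin{Lemma}\label{frostman}
Let $u\neq0$ and $0<\epsilon<1/7$. There is $c>0$ such that, for all large $k\in\cK$ and all $h\geq h_k$, there is a set $G_{k,h}\subseteq\Omega$ with $\nu(G_{k,h})\geq1-e^{-ch}$ and
\[
\nu(G_{k,h}\cap\pi_u^{-1}I\mid Q)\leq m^{-(1-7\epsilon)h}
\]
for every $Q\in\cQ_k$ and every interval $I$ of length $m^{-k-h}$.
\end{Lemma}

\begin{proof}
We descend through the partitions in steps of $W$ generations, where $W$ is a large integer to be chosen.

\medskip\noindent\textbf{A single step.}
Let $g$ be so large that $g+W\leq l(g)$. Put $P(g)=(g,g+W]\cup(l(g),l(g+W)]$, and call $g$ \emph{clean} if $P(g)$ contains no reserved position. The \emph{children} of $R\in\cQ_g$ are the squares $R'\in\cQ_{g+W}$ contained in $R$. Write $z_{R'}=z_R+(m^{-g}X,n^{-l(g)}Y)$ and $Z(R')=(X,Y)\in[0,1]^2$. Then
\[
\pi_uz_{R'}=\pi_uz_R+n^{-l(g)}\pi_{v_g}Z(R'),\qquad v_g=un^{-\{g/\theta\}},
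\]
where $\{\cdot\}$ is the fractional part. Put $C_1=1+2(n+|u|)$. If $\pi_uR'$ and $\pi_uR''$ meet a common interval of length at most $m^{-g-W}$, then the inequality
\begin{equation}\label{near}
|\pi_v(Z(R')-Z(R''))|\leq C_1m^{-W}
\end{equation}
holds with $v=v_g$.

Call the child $R'=Q_{g+W}(\omega)$ \emph{regular} if $\nu(Q_{g+j}(\omega)\mid R)\leq m^{\epsilon W-j}$ for $0\leq j\leq W$. Let $f(R',v)$ be the total $\nu(\,\cdot\mid R)$-mass of the regular children $R''$ that satisfy \eqref{near}. Call $R'$ \emph{$v$-good} if it is regular and $f(R',v)\leq m^{-(1-2\epsilon)W}$. Whether $Q_{g+W}(\omega)$ is $v$-good depends only on the digits of $\omega$ at positions in $P(g)$. Let $b_g(v)$ be the $\nu$-probability that it is not.

Let $g$ be clean. The variable $-\log_m\nu(Q_{g+j}(\omega)\mid Q_g(\omega))$ is a sum as in \eqref{info}, with $q_i=q^\theta$ and with the special positions omitted. Its mean is $(1-2/L)j\dim_HF+O(1)\geq j-O(1)$. By \eqref{conc}, the probability that $Q_{g+W}(\omega)$ is not regular is exponentially small in $W$.

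For $\rho\geq m^{-W}$, the regular children $R''$ with $Z(R'')$ in a given ball of radius $\rho$ have conditional mass $O(m^{\epsilon W}\rho)$. Also, the set of $v\in[-|u|,|u|]$ satisfying \eqref{near} has measure $O(\min\{1,m^{-W}/|Z(R')-Z(R'')|\})$. Summing over dyadic ranges of distances gives
\[
\int_{-|u|}^{|u|}f(R',v)\,dv=O(Wm^{-(1-\epsilon)W}).
\]
By Markov's inequality and Fubini's theorem, $\int_{-|u|}^{|u|}b_g(v)\,dv$ is exponentially small in $W$, uniformly over clean $g$.

For clean $g$, the step function $b_g$ depends only on $g$ and $l(g)$ modulo $L$ and on the sequence $(l(g+j)-l(g))_{0\leq j\leq W}$. There are at most $W+1$ such sequences, hence at most $L^2(W+1)$ different functions $b_g$. Let $\bar b$ be their sum. We fix $W$ so large that
\[
\int_0^1\bar b(un^{-x})\,dx<\epsilon\qquad\text{and}\qquad m^{\epsilon W}\geq2.
\]

\noindent\textbf{Many steps.}
Let $\Lambda=\lfloor h/W\rfloor$ and $g_j=k+jW$. For $0\leq j<\Lambda$, say that step $j$ is good for $\omega$ if $g_j$ is clean and $Q_{g_{j+1}}(\omega)$ is $v_{g_j}$-good. Since $W/\theta$ is irrational, the sequence $\{g_j/\theta\}$ is equidistributed, uniformly in $k$. With \eqref{sparse}, this shows that for large $h$ the expected number of bad steps is at most $\epsilon\Lambda+O(\sqrt h)\leq2\epsilon\Lambda$. The number of bad steps depends on $O(h)$ digits, and each digit affects at most two steps. Let $G_{k,h}$ be the event that at most $3\epsilon\Lambda$ steps are bad. By \eqref{conc}, $\nu(G_{k,h})\geq1-e^{-ch}$.

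Fix $Q$ and $I$. For $R\in\cQ_{g_j}$, the $v_{g_j}$-good children whose projections meet $I$ have conditional mass at most $m^{-(1-2\epsilon)W}$, because each of them is counted in $f(R',v_{g_j})$ for any one such child $R'$. Multiply these bounds over the good steps, and sum over the at most $2^\Lambda$ possible sets of good steps. For large $h$ this gives
\[
\nu(G_{k,h}\cap\pi_u^{-1}I\mid Q)\leq2^\Lambda m^{-(1-2\epsilon)(1-3\epsilon)W\Lambda}\leq m^{-(1-6\epsilon)W\Lambda}\leq m^{-(1-7\epsilon)h}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (1) was proved in Section \ref{full}. Part (3) follows from Proposition \ref{ae} and Theorem \ref{A}.

For part (2), take $\mu$ as in Section \ref{split}. Let $u\notin E$, let $\sigma\in(0,1)$ be given by Lemma \ref{decay}, and apply Lemma \ref{frostman} with $\epsilon=\sigma/7$. Choose a real Schwartz function $\psi$ with $\widehat\psi=1$ on $[-1,1]$. Put $\psi_h(x)=m^h\psi(m^hx)$ and $\varphi_h=\psi_{h+1}-\psi_h$, so that $\widehat{\varphi_h}$ vanishes on $[-m^h,m^h]$.

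Let $k\in\cK$ be large and $Q\in\cQ_k$. Write $\alpha=\pi_u\nu^{\bar Q}$ and $\lambda=\pi_u\lambda_k$. Split $\alpha=\alpha_h'+\alpha_h''$, where $\alpha'_h$ is the part that comes from $G_{k,h}$. In the sense of distributions,
\begin{equation}\label{LP}
\alpha*\lambda=\alpha*\lambda*\psi_{h_k}+\sum_{h\geq h_k}\alpha_h'*\lambda*\varphi_h+\sum_{h\geq h_k}\alpha_h''*\lambda*\varphi_h.
\end{equation}
The first term has $L^2$ norm $O(m^{h_k/2})$. By Lemma \ref{frostman}, $\alpha_h'$ gives mass at most $m^{-(1-\sigma)h}$ to intervals of length $m^{-h}$. So $\alpha_h'*\varphi_h$ has $L^\infty$ norm $O(m^{\sigma h})$ and $L^1$ norm $O(1)$. By Plancherel's theorem and Lemma \ref{decay},
\[
\|\alpha_h'*\lambda*\varphi_h\|_2\leq m^{-\sigma h}\|\alpha_h'*\varphi_h\|_2=O(m^{-\sigma h/2}).
\]
Thus the second term in \eqref{LP} has $L^2$ norm $O(1)$. The third has $L^1$ norm $O\big(\sum_{h\geq h_k}\nu(\Omega\setminus G_{k,h}\mid\bar Q)\big)$. Apply \eqref{conv} and \eqref{defect}, and average over $Q$. Since $\bar Q$ is then distributed according to $\nu$, we get
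\[
\Delta_k(u)=O\Big(m^{-h_k}+\sum_{h\geq h_k}e^{-ch}\Big)\longrightarrow0.
\]
Claim \ref{key} and Theorem \ref{A} now give $|\cT_u|>0$. \qed

\section{On the proof of Theorem \ref{examples}}

\subsection{Carpets with injective projections}\label{inj}

Let $m=n+1$ and $D=\{0,\dots,\lfloor(n-1)/7\rfloor\}^2$. The exponents are coprime, hence independent, and $\dim_HF\to2$ as $n\to\infty$. We have $F=A\times B$ with $A,B\subseteq[0,\frac17]$. For all $i,j\geq0$, the sets $m^i(A-A)$ and $n^j(B-B)$ lie in $\Z+[-\frac17,\frac17]$. For $c>0$ consider the compact set
\[
U_c=\{y/x:\ x\in(A-A)\cap[c,2c],\ y\in B-B\}.
\]
Let $u=\pm n^{-j}(m^i+\frac1{3c})$ and $x\in(A-A)\cap[c,2c]$. Then $n^jux=\pm(m^ix+\frac x{3c})$ has distance at least $\frac13-\frac17>\frac17$ from $\Z$, so $ux\notin B-B$. Thus $u\notin U_c$. By independence these numbers $u$ are dense in $\R$, so $U_c$ is nowhere dense. The slope of any non-vertical line through two points of $F$ lies in the meagre set $\bigcup_{p\geq1}U_{2^{-p}}$. This proves Theorem \ref{examples}(1). \qed

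\subsection{Construction of an L-shaped carpet}

We turn to part (2). Assume $\varepsilon<1/10$, put $c=\varepsilon/3$, and fix an integer $K_0>2/c$. Let $\gamma$ be a small absolute constant times $c$; the constant is determined at the end of the proof of Claim \ref{count}. Then choose an integer $K$ and numbers $\eta>0$, $\kappa\in(0,\frac12)$ with
\begin{equation}\label{parameters}
\frac{K_0+1}K\leq\frac{c\gamma}{100},\qquad\eta=\frac{c\gamma}{100K},\qquad\frac{\log K}{\log(1/(2\kappa))}\leq\varepsilon\eta.
\end{equation}

\begin{Lemma}\label{random}
For every large $n_0$ there is a set $B_0\subseteq\{0,\dots,n_0-1\}$, with $0\in B_0$ and $\frac12n_0^{1-2c}\leq\#B_0\leq2n_0^{1-2c}$, such that the Cantor set $B$ with base $n_0$ and digits $B_0$ has the following property. If $x_1,\dots,x_{K_0}\in[0,1]$ are $\kappa$-separated, $0<r'\leq r\leq1$, and $U$ is a ball of radius $r$, then
\[
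\cN_{r'}\{(u,t)\in U:\ \dist(t+ux_i,B+\Z)\leq r'\text{ for all }i\}\leq C(n_0)\,(r/r')^{1-c}.
\]
\end{Lemma}

\begin{proof}
Implied constants in this proof depend only on $K_0$ and $\kappa$. Call a $K_0\times K_0$ matrix $(b_{ji})$ with entries in $\{0,\dots,n_0-1\}$ \emph{flat} if
\[
|t_j+u_jx_i+\tau_i-b_{ji}|\leq4\qquad\text{for all }i,j,
\]
for some real $t_j,u_j,\tau_i$ and some $\kappa$-separated $x_i\in[0,1]$. By changing the $\tau_i$ we may take $t_1=u_1=0$, and then all $\tau_i,t_j,u_j$ are $O(n_0)$. Rounding these to integers, and the $x_i$ to multiples of $1/n_0$, shows that there are $O(n_0^{4K_0})$ flat matrices.

Put each digit in $B_0$ independently with probability $n_0^{-2c}$. The expected number of flat matrices whose entries are distinct and lie in $B_0$ is $O(n_0^{4K_0-2cK_0^2})=o(1)$. So some $B_0$ of the required size admits no such matrix. After a translation we may assume $0\in B_0$.

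Fix $\kappa$-separated $x_i\in[0,1]$ and real $\tau_i$. We claim that there are $O(\#B_0)$ pairs $(u,t)\in\Z^2$ for which some row $(b_i)\in B_0^{K_0}$ satisfies
\begin{equation}\label{row}
|t+ux_i+\tau_i-b_i|\leq4\qquad\text{for all }i.
\end{equation}
Any two coordinates of the row determine $(u,t)$ up to $O(1)$ choices. So rows with a repeated entry account for $O(\#B_0)$ pairs. Among the other rows that occur, take a maximal family with pairwise disjoint sets of entries. It has fewer than $K_0$ members, by the choice of $B_0$. Hence each of these other rows contains one of fewer than $K_0^2$ fixed values, and they too account for $O(\#B_0)$ pairs.

For $j\geq0$, call a closed $n_0$-adic square of side $n_0^{-j}$ \emph{active} if it contains a point $(u,t)$ with $\dist(t+ux_i,B+\Z)\leq n_0^{-j}$ for all $i$. The parent of an active square is active. If an active child of a given square has lower left corner $n_0^{-j-1}(u,t)$, then $(u,t)$ satisfies \eqref{row} with some $\tau_i\in n_0\Z$. The given square leaves $O(1)$ choices for these $\tau_i$. So it has $O(\#B_0)\leq n_0^{1-c}$ active children, if $n_0$ is large. Iterating this bound proves the Lemma.
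\end{proof}

Let $m_0=n_0+1$. Choose a Sidon set $A_0\subseteq\Z\cap[0,m_0/2)$ with $0\in A_0$ and $\#A_0=\lceil m_0^{2c+2\eta}\rceil$. Thus each integer has at most two ordered representations as a sum of two elements of $A_0$. The greedy algorithm provides such a set, as $2c+2\eta<1/3$. Let $A$ be the Cantor set with base $m_0$ and digits $A_0$, and put
\[
a=\log_{m_0}\#A_0,\qquad b=\log_{n_0}\#B_0,\qquad\theta=\frac{\log n_0}{\log m_0}\notin\mathbb Q.
\]
Fix $n_0$ so large that
\begin{equation}\label{ab}
1+\eta<a+b<1+3\eta,\quad c<a<3c,\quad1-3c<b<1-c,\quad1-\theta\leq\eta,\quad m_0^\eta\geq2.
\end{equation}
Finally let $m=m_0^L$ and $n=n_0^L$, where the large integer $L$ is chosen last. Let $A_L$ be the set of integers in $[0,m)$ whose digits in base $m_0$ lie in $A_0$, and define $B_L\subseteq[0,n)$ likewise. Our carpet $F$ has exponents $m,n$ and digit set
\[
D=(A_L\times\{0\})\cup(\{0\}\times B_L).
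\]
By \eqref{dims}, $\dim^*F=a+b>1+\eta$, and $\dim_HF=\log_n(n^b-1+n^a)$ lies in $(1-\varepsilon,1)$ for large $L$.

From now on $C$ denotes constants that may depend on everything chosen before $L$, \emph{but not on $L$}. Write $\widetilde A=A+\Z$ and $\widetilde B=B+\Z$, and let $\ell^{(r)}$ be the closed $r$-neighbourhood of a line $\ell$. We need the theorem of Shmerkin and Wu in a uniform form.

\begin{Lemma}\label{tube}
If $\ell$ has slope $u$ with $m_0^{-1}\leq|u|\leq m_0$, $0<r'\leq r\leq1$, and $U$ is a ball of radius $r$, then
\[
\cN_{r'}\big((\widetilde A\times\widetilde B)\cap U\cap\ell^{(r')}\big)\leq C(r/r')^{3\eta}.
\]
\end{Lemma}

\begin{proof}
For $0<\rho\leq1$ let $\Phi(\rho)$ be the supremum of $\rho^{3\eta}\cN_\rho((A\times B)\cap\ell^{(\rho)})$ over such lines. Choose $i,j\geq0$ with $m_0^{-i}$ and $n_0^{-j}$ comparable to $r$ and $1\leq|u|n_0^jm_0^{-i}\leq n_0$. The set $(\widetilde A\times\widetilde B)\cap U$ is covered by $C$ translates of $m_0^{-i}A\times n_0^{-j}B$. Rescaling these to $A\times B$ bounds the covering number in the Lemma by $C_2(r/r')^{3\eta}\Phi(r'/r)$, for a constant $C_2$. So it suffices to show that $\Phi$ is bounded.

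By Theorem \ref{A} and \eqref{ab}, each slice $\ell\cap(A\times B)$ has Hausdorff dimension less than $3\eta$. It therefore has a finite cover by open balls of radii $r_j\leq1/2$ with $C_2\sum r_j^{3\eta}\leq1$. The same balls cover $(A\times B)\cap\ell_1^{(\rho)}$ when $\ell_1$ is close to $\ell$ and $\rho$ is small. The lines in question that come within distance $1$ of $[0,1]^2$ form a compact family. So there is $\rho_0>0$ such that finitely many of these covers, all with radii larger than $\rho_0$, serve for all lines and all $\rho<\rho_0$. The first paragraph now gives $\Phi(\rho)\leq\sup_{[2\rho,1]}\Phi$ for $\rho<\rho_0$. Hence $\Phi\leq\sup_{[\rho_0,1]}\Phi<\infty$.
\end{proof}

\subsection{Counting collinear points}

A \emph{configuration} is a $K$-tuple of distinct points on a non-principal line, whose first coordinates are separated by at least $\kappa$ times their diameter. It is \emph{normalized} if it lies in $[0,m_0+1]^2$ and both its coordinate projections have diameter in $[1,m_0]$. The line $\ell_{u,t}$ of a normalized configuration satisfies $m_0^{-1}\leq|u|\leq m_0$, and $(u,t)$ is a $C$-Lipschitz function of any two of its points.

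Every configuration in $F$ is normalized by one of the countably many maps
\[
\Psi(x,y)=(m_0^px,\,n_0^qy)-g,\qquad p,q\in\Z_{\geq0},\quad g\in\Z^2.
\]
Fix such a map, and note that $\Psi(F)\subseteq\widetilde A\times\widetilde B$. Let $T$ be large and $\delta=e^{-T}$. Terms $O(1)$ below may depend on $L$ and $\Psi$, whereas the constants $C$ depend on none of $L,\Psi,T$.

For a point of $F$ with digits $(x_i,y_i)\in D$, let $S=\{i:y_i=0\}$. Then $x_i=0$ for $i\notin S$. The \emph{pattern} of the point is the pair of functions on $(0,T]$ given by
\[
\alpha(\tau)=\mathbf 1_S\Big(\Big\lceil\frac{\tau+p\log m_0}{\log m}\Big\rceil\Big),\qquad\beta(\tau)=1-\mathbf 1_S\Big(\Big\lceil\frac{\tau+q\log n_0}{\log n}\Big\rceil\Big).
\]
There are at most $2^{T/\log n+O(1)}$ patterns. The image of the point under $\Psi$ lies in $X_\alpha\times Y_\beta$. Here $X_\alpha$ consists of the elements of $\widetilde A$ whose $j$-th digit in base $m_0$ is $0$ whenever $j\log m_0\leq T$ and $\alpha(j\log m_0)=0$. The set $Y_\beta\subseteq\widetilde B$ is defined in the same way from $n_0$ and $\beta$.

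For $0\leq\tau\leq\tau'\leq T$ and an interval $I$ of length $e^{-\tau}$, counting the unrestricted digits gives
\begin{equation}\label{free}
\cN_{e^{-\tau'}}(X_\alpha\cap I)\leq C\exp\Big(a\int_\tau^{\tau'}\alpha\Big),\qquad\cN_{e^{-\tau'}}(Y_\beta\cap I)\leq C\exp\Big(b\int_\tau^{\tau'}\beta\Big).
\end{equation}
Up to $O(1)$, the quantity $\int_0^\tau(\alpha+\beta)-\tau$ equals
\[
\log m\cdot\#(S\cap[1,\tau/\log m])-\log n\cdot\#(S\cap[1,\tau/\log n]),
\]
which has modulus at most $(1-\theta)\tau+O(1)$. Therefore
\begin{equation}\label{balance}
\Big|\int_0^\tau(\alpha+\beta)-\tau\Big|\leq\eta\tau+O(1)\qquad(0\leq\tau\leq T).
\end{equation}

\begin{Claim}\label{count}
If $L$ is large enough, the following holds for every $\Psi$ and all $T$ large in terms of $L$ and $\Psi$. Let $(\alpha_i,\beta_i)$, $1\leq i\leq K$, be patterns, and let $\cZ$ be the set of normalized configurations $(z_1,\dots,z_K)$ with $z_i\in X_{\alpha_i}\times Y_{\beta_i}$. Then the slopes of the members of $\cZ$ form a set of outer measure at most $\delta^{c\gamma/2}$.
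\end{Claim}

\begin{proof}
Let $\mathsf m_i=\int_0^T|\alpha_i-\beta_i|$. In this proof we write $z_i=(x_i,y_i)$ for the coordinates of the points.

\medskip\noindent\textbf{Case 1: $\sum_i\mathsf m_i\geq K\gamma T$.}
Divide $(0,T]$ into at most $2T/\log n+3$ intervals on which all $\alpha_i,\beta_i$ are constant. On one such interval $(\tau,\tau']$, call the value of $(\alpha_i,\beta_i)$ the \emph{type} of $i$. Put $r=e^{-\tau}$, $r'=e^{-\tau'}$ and $R=r/r'$. Consider the members of $\cZ$ in a cube of side $r$ in $\R^{2K}$. The parameters $(u,t)$ of their lines lie in a ball of radius $Cr$. They can be covered by $CR^\lambda$ balls of radius $r'$, where $\lambda$ is given by the first of the following rules that applies.
\begin{itemize}
\item If two indices have type $(0,0)$, take $\lambda=0$. By \eqref{free}, the corresponding two points have at most $C$ positions at scale $r'$, and they determine the line.
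\item If two indices have type $(1,0)$, take $\lambda=1-c$. The two points now have at most $CR^{2a}$ positions, and $2a\leq1-c$.
\item If $K_0$ indices have type $(0,1)$, take $\lambda=1-c$. By \eqref{free}, the corresponding $x_i$ have at most $C$ positions at scale $r'$. For each position that occurs, fix a configuration $(z_i^0)$ that realizes it. All lines with this position satisfy $\dist(t+ux_i^0,\widetilde B)\leq Cr'$ for these indices. Let $[x_*,x_*+d]$ be the convex hull of all the $x_i^0$. Lemma \ref{random} applies after the change of variables $(u,t)\mapsto(ud,t+ux_*)$, which is $C$-bi-Lipschitz.
\item Otherwise take $\lambda=2$. Now all but at most $K_0+1$ indices have type $(1,1)$.
\end{itemize}
The expression $\alpha_i+\beta_i-c|\alpha_i-\beta_i|$ equals $0$ on type $(0,0)$, equals $2$ on type $(1,1)$, and equals $1-c$ on the other two types. So in all four cases
\[
\lambda\leq\frac1K\sum_{i=1}^K\big(\alpha_i+\beta_i-c|\alpha_i-\beta_i|\big)+\frac{2(K_0+1)}K.
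\]
Once the line is known to within $r'$, Lemma \ref{tube} leaves at most $CR^{3\eta}$ positions at scale $r'$ for each point. Hence the part of $\cZ$ in our cube is covered by $C_3R^{\lambda+3\eta K}$ cubes of side $r'$, where $C_3$ does not depend on $L$, $\Psi$ or $T$. Multiplying over the intervals and using \eqref{balance}, we get
\[
\log\cN_\delta(\cZ)\leq T\Big(1+\eta-c\gamma+\frac{2(K_0+1)}K+3\eta K+\frac{2\log C_3}{\log n}\Big)+O(1).
\]
By \eqref{parameters}, the bracket is at most $1-0.9c\gamma$ when $L$ is large. The slopes have outer measure at most $C\delta\,\cN_\delta(\cZ)$, and the Claim follows in this case.

\medskip\noindent\textbf{Case 2: $\sum_i\mathsf m_i<K\gamma T$.}
At least three indices, say $1,2,3$, satisfy $\mathsf m_i\leq2\gamma T$, and we use only these. For them \eqref{balance} gives, when $T$ is large,
\begin{equation}\label{half}
\Big|\int_0^\tau\alpha_i-\frac\tau2\Big|\leq2\gamma T,\qquad\Big|\int_0^\tau\beta_i-\frac\tau2\Big|\leq2\gamma T\qquad(0\leq\tau\leq T).
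\end{equation}
Write $f\lessapprox f'$ if $f\leq\delta^{-C_*\gamma}f'$ for large $T$, where $C_*$ is an \emph{absolute} constant. Put $\rho=\sqrt\delta$. Cutting the digit expansions at the scales $\rho$ and $\delta$, write
\[
z_i=z_i'+\rho w_i+e_i,\qquad|w_i|\leq C,\quad|e_i|\leq C\delta.
\]
By \eqref{half} and \eqref{ab}, $z_i'$ ranges over a $\rho$-separated set with $\lessapprox\rho^{-1/2}$ elements. The vector $w_i$ ranges over a product set $W_i$, which does not depend on $z_i'$ and also has $\lessapprox\rho^{-1/2}$ elements.

Let $\sigma_i=\sigma_i^x\times\sigma_i^y$ be the uniform probability measure on $W_i$. For $1\leq R\leq C/\rho$ and intervals $I$ of length $1/R$, \eqref{half} yields
\[
\sigma_i^x(I)\lessapprox R^{-a/2},\qquad\sigma_i^y(I)\lessapprox R^{-b/2},\qquad(\sigma_i^x*\sigma_i^x)(I)\lessapprox R^{-a}.
\]
For the last bound, note that adding two digits from $A_0$ produces no carry, and that the sum of two independent uniform digits takes each value with probability at most $2m_0^{-2a}\leq m_0^{\eta-2a}$.

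By comparison with the Fej\'er kernel, every probability measure $\sigma$ on $\R$ satisfies
\begin{equation}\label{fejer}
\frac1{CR}\int_{-R}^R|\widehat\sigma|^2\leq\sup_{|I|=1/R}\sigma(I)\leq\frac CR\int_{-R}^R|\widehat\sigma|.
\end{equation}
Thus the integrals of $|\widehat{\sigma_i^x}|^2$, $|\widehat{\sigma_i^x}|^4$ and $|\widehat{\sigma_i^y}|^2$ over $[-R,R]$ are $\lessapprox R^{1-a/2}$, $R^{1-a}$ and $R^{1-b/2}$ respectively. By the Cauchy--Schwarz inequality and \eqref{ab},
\[
\iint_{[-R,R]^2}|\widehat{\sigma_i}|^3\lessapprox R^{1-3a/4}R^{1-b/2}\leq R^{3/2-c/4}.
\]
Define
\[
\Theta(u)=\sum_{i=1}^3\int_{|\xi|\leq m_0/\rho}|\widehat{\sigma_i}(-u\xi,\xi)|^3\,d\xi.
\]
The map $(u,\xi)\mapsto(-u\xi,\xi)$ has Jacobian $|\xi|$, and the range $|\xi|\leq1$ contributes a constant. Summing over dyadic ranges of $|\xi|$ gives $\int_{-m_0}^{m_0}\Theta(u)\,du\lessapprox\rho^{-1/2+c/4}$. Hence
\begin{equation}\label{goodslope}
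\Theta(u)\leq\rho^{-1/2+c/8}
\end{equation}
for all $u\in[-m_0,m_0]$ outside a set of measure $\lessapprox\rho^{c/8}$.

Divide $\cZ$ into classes according to $(z_1',z_2',z_3')$. There are $\lessapprox\rho^{-1}$ choices of $(z_1',z_2')$. Each determines the line to within $C\rho$, so by Lemma \ref{tube} it leaves $\lessapprox1$ choices of $z_3'$. Thus there are $\lessapprox\rho^{-1}$ classes.

Consider a class with a member $(z_i^0)$ whose line $\ell_{u_0,t_0}$ has a slope satisfying \eqref{goodslope}. For any member $(z_i)$ of this class, collinearity gives
\[
\sum_{i=1}^3\lambda_i\,(\pi_{u_0}z_i-t_0)=0,\qquad(\lambda_1,\lambda_2,\lambda_3)=(x_2-x_3,\ x_3-x_1,\ x_1-x_2).
\]
Let $\lambda_i^0$ be the corresponding coefficients of $(z_i^0)$. Both $\pi_{u_0}z_i-t_0$ and $\lambda_i-\lambda_i^0$ have modulus at most $C\rho$. Replace $\lambda_i$ by $\lambda_i^0$ and divide by $\rho$. We find that $\sum_i\lambda_i^0\pi_{u_0}w_i$ lies in an interval of length $C\rho$, the same interval for all members of the class. Since $\kappa\leq|\lambda_i^0|\leq m_0$, the second inequality in \eqref{fejer} and H\"older's inequality bound the $\sigma_1\times\sigma_2\times\sigma_3$-measure of this event by
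\[
C\rho\int_{|\xi|\leq1/\rho}\prod_{i=1}^3|\widehat{\sigma_i}(-u_0\lambda_i^0\xi,\lambda_i^0\xi)|\,d\xi\leq C\rho\,\Theta(u_0)\leq C\rho^{1/2+c/8}.
\]
So the class has $\lessapprox\rho^{-3/2}\rho^{1/2+c/8}=\rho^{-1+c/8}$ possible triples $(w_1,w_2,w_3)$, and each of them determines the slope to within $C\delta$.

Altogether, the slopes of the members of $\cZ$ have outer measure
\[
\lessapprox\rho^{c/8}+\rho^{-1}\cdot\rho^{-1+c/8}\cdot\delta=2\delta^{c/16}.
\]
If $\gamma$ is a small enough absolute multiple of $c$, this measure is at most $\delta^{c/32}\leq\delta^{c\gamma/2}$ for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{examples}}

Part (1) was proved in Section \ref{inj}. For part (2), take $L$ so large that $\dim_HF<1$, that Claim \ref{count} holds, and that $K\log2<\eta\log n$. Fix $\Psi$. For large $T$ there are at most $\delta^{-\eta}$ $K$-tuples of patterns. So the slopes of normalized configurations in $\Psi(F)$ have outer measure at most $\delta^{c\gamma/2-\eta}$, which tends to $0$ as $T\to\infty$. There are countably many maps $\Psi$, and each multiplies slopes by a constant. Hence for almost every $u$, no line of slope $u$ contains a configuration of points of $F$.

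Fix such a $u\neq0$ and any $t$, and let $X=P_1(\ell_{u,t}\cap F)$. If $I$ is an interval of length $r$, then $X\cap I$ does not contain $K$ points that are $\kappa r$-separated. It is therefore covered by $K$ intervals of length $2\kappa r$. Iterating, and using \eqref{parameters} and \eqref{ab}, we conclude that
\[
\dim^*(\ell_{u,t}\cap F)=\dim^*X\leq\frac{\log K}{\log(1/(2\kappa))}\leq\varepsilon\eta\leq\varepsilon(\dim^*F-1).
\]
This completes the proof. \qed

\end{document}
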